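\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\texttt{DD}}
\newcommand{\SSS}{\texttt{SSS}}
\newcommand{\WAVE}{\texttt{WAVE}}
\newcommand{\COMP}{\texttt{COMP}}
\newcommand{\Sh}{\widehat S}
\newcommand{\G}{\mathcal G}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Nonadaptive group testing: the optimal success probability\\ and second-order bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study noiseless nonadaptive group testing with $K=N^{1-\beta}$ defectives among $N$ items. The least number of tests needed is known up to an error of $o(K\ln N)$. We determine it up to $o(K)$, over all designs and algorithms, for every $0<\beta<1$ and every fixed error probability. For $\beta\le1/(1+\ln2)$ we find the optimal success probability itself up to $o(1)$, and for $\beta<1/(1+\ln2)$ we attain it in polynomial time. When $\beta<1/2$ it follows a Gumbel law and is attained by the \DD\ algorithm. At $\beta=1/2$ there is a transition that the rate does not detect: an extra term of order $K\ln\ln K$ becomes necessary for every design.
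\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General introduction}

In group testing, which goes back to Dorfman \cite{dorfman}, we search for $K$ defectives among $N$ items. Each test reports whether a chosen pool contains a defective. We consider the nonadaptive problem, where all $T$ pools are fixed in advance and the defective set must be found exactly.

Aldridge, Baldassini and Johnson \cite{abj} introduced the definite defectives algorithm \DD. For $K=N^{1-\beta}$ they proved that, with a Bernoulli design, it achieves the rate
\[ \frac{\log_2\binom NK}{T}\ \sim\ \frac1{e\ln2}\min\Big\{1,\frac\beta{1-\beta}\Big\}. \]
They also showed that for $\beta\le1/2$ the smallest satisfying set algorithm \SSS\ has no better rate on any Bernoulli design. Later work, culminating in that of Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{optimal}, found the best rate over all designs. The least number of tests is
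\begin{equation}\label{eq:first}
\max\Big\{K\log_2\frac NK,\ \frac{K\ln K}{(\ln2)^2}\Big\}+o(K\ln N).
\end{equation}

The error term in \eqref{eq:first} is wider than the window in which the success probability climbs from $0$ to $1$. So \eqref{eq:first} does not say what a given reliability costs, nor whether one rate-optimal scheme can fail with a budget at which another succeeds. We answer both questions. For example, if $\beta<1/2$ and $T=K(\ln K+u)/(\ln2)^2$ with $u$ fixed, then the best success probability of any design and algorithm tends to $\exp(-e^{-u})$, and \DD\ attains this limit.

\subsection{Paper outline}

Section \ref{sec:defs} defines the designs we use and a quantity $\Lambda$ that governs the problem. Section \ref{sec:algs} describes three detection algorithms.

Section \ref{sec:results} states the results. First, no design and algorithm succeed with probability above $e^{-\Lambda}+o(1)$. This is the main contribution. Second, that value is attained whenever $T$ exceeds $\log_2\binom NK$ by an arbitrarily small multiple of $K$. Third, these two facts give the optimal number of tests to within $o(K)$. The proofs are in the appendices.

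\subsection{Previous work}

The best rate for Bernoulli designs was found by Scarlett and Cevher \cite{sc} and Aldridge \cite{aldcap}. Johnson, Aldridge and Scarlett \cite{jas} improved the rate of \DD\ by putting each item in a near-constant number of tests. Coja-Oghlan et al.\ showed that this design attains \eqref{eq:first} with exhaustive decoding \cite{thresholds}. They then attained \eqref{eq:first} in polynomial time, with a spatially coupled design and their algorithm \texttt{SPIV}, and proved the converse for all designs \cite{optimal}. Bay, Price and Scarlett \cite{bps} extended this to denser regimes. The monograph \cite{survey} surveys these first-order results. Finer results include the finite blocklength converses of \cite{bja,johnson} and an approximation for the number of intruding items under Bernoulli designs \cite{ydj}. We know of no earlier second-order bound for arbitrary designs in the range where the second term of \eqref{eq:first} dominates.

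Our converse starts from an idea of M\'ezard and Toninelli \cite{mt} and Aldridge \cite{aldlin}: bound the probability that an item is masked by a product over its tests, and average over items. We also borrow the pruning of the design from \cite{optimal,bps}. Those papers next pass to a sparse set of items that are masked independently, which loses too much for our purpose. We instead keep almost all items, and show that in a design with so few tests their failures cannot cluster. The last step is a sequential argument modelled on the Boppana--Spencer proof of Janson's inequality \cite{bs,rw}. We also count a second source of error, namely defectives that are the only defective in just one test.

Our designs are variants of those in \cite{jas,optimal}. Our analysis of \SSS\ sorts competing sets by their overlap with the defective set, as in \cite{sc,thresholds}.

\section{Definitions and notation}\label{sec:defs}

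The items are $1,\dots,N$, and the defective set $S$ is uniform among sets of size $K$. We identify a test with its set of items. A set \emph{hits} a test if it meets it, and a test is positive if $S$ hits it. We write $\partial x$ for the collection of tests containing $x$, and $A\sm x$ for $A\sm\{x\}$. Limits are as $N\to\infty$, and `whp' means with probability $1-o(1)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{definition}
An item is a \emph{possible defective} if it is in no negative test. A nondefective possible defective is an \emph{intruder}. A test is \emph{private} to $x\in S$ if $x$ is its only defective. We write $c_x$ for the number of private tests of $x$, and call $x$ \emph{masked} if $c_x=0$. A set is \emph{satisfying} if it hits exactly the positive tests.
\end{definition}

\begin{definition}
Let $P^*(N,K,T)$ be the largest probability of recovering $S$ with $T$ nonadaptive tests, over all designs and all algorithms, which may know $K$. Let $T^*(N,K,\epsilon)$ be the least $T$ with $P^*(N,K,T)\ge1-\epsilon$.
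\end{definition}

\begin{definition}
Put $\psi(u)=u-1+e^{-u}$ and
\[ d=\frac{T\ln2}K,\qquad \lambda=K2^{-d},\qquad \gamma=(2\ln2)\frac NK2^{-d}. \]
The \emph{error intensity} is
\begin{equation}\label{eq:Lambda}
\Lambda=\lambda+\frac{KT}{2N}\psi(\gamma)=\lambda\Big(1+d\,\frac{\psi(\gamma)}\gamma\Big).
\end{equation}
\end{definition}

To interpret this, imagine that each item is in $d$ random tests and half the tests are positive. About $\lambda$ defectives are masked, and about $\lambda d$ have exactly one private test. Such a test contains a Poisson number of intruders with mean $\gamma$, any of which could replace its defective. Guessing among them fails with probability $\psi(\gamma)/\gamma$.

\begin{definition}
Let $s$ divide $J$, and put $L=\lceil d\rceil$ and $m=\lfloor Ts/(LJ)\rfloor$. Each item chooses one of $J$ cyclically arranged \emph{compartments}. In \emph{round} $b=1,\dots,L$, the cycle is cut into \emph{arcs} of $s$ consecutive compartments, beginning at the compartments congruent to $b$ modulo $s$. Each arc receives $m$ new tests, and each item joins one test of its arc. All choices are uniform and independent.

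The \emph{plain design} has $J=s=1$. The \emph{coupled design} has $s$ constant and $J=s\lceil(\ln N)^2\rceil$. It first sets aside $\lceil2eK'\ln N\rceil=o(K)$ \emph{seed tests}, where $K'=\lceil2Ks/J\rceil$, and reduces $T$ accordingly. Each seed test contains each item of compartments $1,\dots,s$ independently with probability $1/K'$. Both designs ignore any budget beyond $\lfloor3K\log_2N/\ln2\rfloor$ tests.
\end{definition}

\section{Algorithms}\label{sec:algs}

\subsection{Definite defectives -- \DD\ algorithm}

The \DD\ algorithm \cite{abj} outputs every item that is the only possible defective in some test.

\subsection{Decoding along the compartments -- \WAVE\ algorithm}

This algorithm is for the coupled design. It uses constants $\rho>0$ and $\tau=10^{-4}$. For an item in compartment $i$, a round has \emph{class} $r\in\{0,\dots,s-1\}$ if the item's arc begins at $i-r$. Put $v_r=2^{-r/s}$.

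\begin{enumerate}
\item Let $\Sh$ consist of the items of compartments $1,\dots,s$ that are in no negative seed test. This is the \COMP\ algorithm \cite{chan}. The seed tests are ignored from now on.
\item For $i=s+1,\dots,J$ and each possible defective $x$ in compartment $i$, let $X_r(x)$ count the rounds of class $r$ in which the test of $x$ contains no member of $\Sh$ from compartments $i-r,\dots,i-1$. Add $x$ to $\Sh$ if $X_r(x)\ge(v_r-2\rho)L/s$ for every $r$.
\item Repeat $\lceil\log_2N\rceil$ times: replace $\Sh$ by the set of possible defectives $x$ having at least $2\tau L$ tests that are not hit by $\Sh\sm x$.
\item Add to $\Sh$, simultaneously, all possible defectives lying in two or more tests that $\Sh$ does not hit. Then, for each positive test that is still not hit, add its first possible defective.
\end{enumerate}

The running time is polynomial. Steps 1--3 are a variant of \texttt{SPIV} \cite{optimal}. Step 4 is needed because, with our number of tests, some defectives have only one or two private tests.

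\subsection{Smallest satisfying set -- \SSS\ algorithm}

The \SSS\ algorithm \cite{abj} outputs a satisfying set of least size. We need it only in the sparser regimes, and make no claim about its running time.

\section{Bounds on success probability and number of tests}\label{sec:results}

Counting outcomes gives the information bound $P^*\le2^T/\binom NK$; see \cite{bja}. Our main result is a second universal upper bound. Here and below $T=T(N)$ is an arbitrary sequence.

\begin{theorem}\label{thm:upper}
Suppose that $K\to\infty$ and $K\ln K=o(N)$. Then
\[ P^*(N,K,T)\le e^{-\Lambda}+o(1). \]
\end{theorem}

We prove this in Appendix \ref{ap:upper}. The next theorem, proved in Appendix \ref{ap:lower}, shows that it is sharp.

\begin{theorem}\label{thm:lower}
Suppose that $(\ln N)^4\le K=o(N)$, and fix $\delta>0$. Each of the following has success probability at least $e^{-\Lambda}-o(1)$:
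\begin{enumerate}
\item[(a)] \DD\ with the plain design, if $K^2/(N\ln N)\to\infty$;
\item[(b)] \WAVE\ with the coupled design and suitable $s=s(\delta)$, $\rho=\rho(\delta)$, if $N\le K^{1+1/\ln2-\delta}$;
\item[(c)] \SSS\ with the plain design, if $N\ge K^{2.1}$ and $T\ge\log_2\binom NK+\delta K$.
\end{enumerate}
\end{theorem}

Since $1+1/\ln2>2.44$, cases (b) and (c) together cover every sparsity.

\begin{corollary}\label{cor:main}
Suppose that $(\ln N)^4\le K=o(N/\ln N)$. Fix $\epsilon\in(0,1)$, put $a=-\ln(1-\epsilon)$, and let $T_a$ be the largest real $T$ with $\Lambda=a$. Then
\[ T^*(N,K,\epsilon)=\max\Big\{\log_2\binom NK,\ T_a\Big\}+o(K). \]
In particular, let $K\sim N^{1-\beta}$ and $\beta^*=1/(1+\ln2)\approx0.591$. Then
\[ T^*(N,K,\epsilon)=\frac K{(\ln2)^2}\times
\begin{cases}
\ln K-\ln a+o(1)&\text{if }0<\beta<\frac12,\\[2pt]
\ln K+\frac12\ln\ln K-\frac12\ln a+o(1)&\text{if }\beta=\frac12,\\[2pt]
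\ln K+\ln\log_2K-\ln a+o(1)&\text{if }\frac12<\beta\le\beta^*,
\end{cases} \]
and $T^*(N,K,\epsilon)=\log_2\binom NK+o(K)$ if $\beta^*<\beta<1$. For $\beta<\beta^*$ these values are attained in polynomial time.
\end{corollary}

Thus for $\beta<1/2$ the optimality of \DD\ found in \cite{abj,optimal} holds in a much stronger sense. Whatever the number of tests, no design and algorithm improve on its success probability by more than $o(1)$.

\section{Conclusions and further work}

Up to $o(K)$ tests, nonadaptive group testing meets exactly three obstacles: the information bound, masked defectives, and defectives whose only private test contains an intruder. The following questions are not settled here.
\begin{enumerate}
\item Can the optimum be attained to within $o(K)$ in polynomial time when $\beta\ge\beta^*$?
\item What replaces \eqref{eq:Lambda} when $K$ has order $N/\ln N$ or more, so that individual testing competes?
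\item Is there a corresponding limit law for noisy tests?
\end{enumerate}

\appendix

\section{Proofs: the upper bound for all designs}\label{ap:upper}

We first reduce Theorem \ref{thm:upper} to showing that certain local obstructions occur. We then show that, unless the design fails whp, the tests of most items are nearly disjoint and have nearly the optimal size. It follows that forcing one obstruction rarely creates another, so the obstructions can be counted one at a time. The probabilistic tools are in Appendix \ref{ap:facts}.

\subsection{Reduction to local obstructions}

Write $\ell=\ln K$. Passing to a subsequence, assume that $\Lambda$ has a limit in $[0,\infty]$. The limit $0$ is trivial. If the limit is $\infty$, we can increase $T$ until $\Lambda$ tends to any chosen constant, and this does not decrease $P^*$. So assume that the limit is positive and finite. Since $\lambda\le\Lambda\le\lambda(1+d)$, we get
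\[ c/\ell\le\lambda\le C,\qquad d=\log_2K+O(\ln\ell). \]

Fix a design. Call a $K$-set \emph{canonical} if it is lexicographically first among the $K$-sets with its outcome. A deterministic algorithm is correct on at most one set per outcome, and randomisation cannot help. So the success probability is at most $\pr(S\text{ is canonical})$.

If a canonical $S$ has a masked member $x$, then $S\sm x$ determines the outcome, and hence $S$. This case has probability at most $\binom N{K-1}/\binom NK=o(1)$.

Call $x\in S$ \emph{replaceable} if there are $t\in\partial x$ and $z\in t$ with $z<x$ such that $S\sm x$ hits every test in $\partial x\cup\partial z$ other than $t$. If $x$ is replaceable and not masked, then $z\notin S$, and exchanging $x$ for $z$ preserves the outcome. Then $S$ is not canonical.

It therefore suffices to bound $\pr(S\in\mathcal D)$, where $\mathcal D$ is the family of sets with no masked or replaceable member. This family is decreasing. We make four changes, none of which lowers $\pr(S\in\mathcal D)$ by more than $o(1)$.
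\begin{enumerate}
\item Delete all tests with more than $\ell^2N/K$ items. Whp each has two or more defectives, and so is hit by every $S\sm x$.
\item Let $S$ contain each item independently with probability $p=(K-K^{2/3})/N$. Whp this set has size at most $K$, and can be completed to a uniform $K$-set.
\item Delete the items lying in more than $\ell^6$ tests. There are $O(N/\ell^3)$ of them.
\item Repeatedly delete empty tests, and delete any one-item test together with its item.
\end{enumerate}
Suppose that $n$ items and $T'$ tests remain. The last step removes at least as many tests as items, and $T=o(N)$. Hence
\begin{equation}\label{eq:nT}
n=(1-o(1))N,\qquad T'/n\le(1+O(\ell^{-3}))\,T/N.
\end{equation}

Put $\mu=-\ln(1-p)$, so that $\mu\sim K/N=o(1/\ell)$. Write $\|A\|=\mu|A|$, so that $S$ misses $A$ with probability $e^{-\|A\|}$. Define
\[ \nu_t=\mu(|t|-1),\qquad a_t=1-e^{-\nu_t},\qquad r_t=\frac1{e^{\nu_t}-1}, \]
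\[ \pi_x=\prod_{t\in\partial x}a_t,\qquad w_x=\pr(S\sm x\text{ hits all of }\partial x),\qquad \sigma_x=\ln\frac{w_x}{\pi_x}. \]
By Harris's inequality, $\sigma_x\ge0$, and for disjoint $F_1,F_2,\ldots\subseteq\partial x$,
\begin{equation}\label{eq:slack}
\sum_i\ln\frac{\pr(S\sm x\text{ hits all of }F_i)}{\prod_{t\in F_i}a_t}\le\sigma_x.
\end{equation}

Let $W$ be the number of masked defectives, so that $\E W=p\sum_xw_x$. Deleting $y$ from $S$ unmasks another defective $x$ only if some test contains exactly the defectives $x$ and $y$. So each deletion lowers $W$ by at most $\ell^6+1$, and these decreases sum to at most $(\ell^6+1)W$. The Efron--Stein inequality gives $\operatorname{Var}W\le(\ell^6+1)^2\E W$. If $\E W>\ell^{13}$, then $\pr(W=0)=o(1)$ and we are done. From now on assume that
\begin{equation}\label{eq:mean}
p\sum_xw_x\le\ell^{13}.
\end{equation}

\subsection{Regular tests and good items}

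Put $h=\ell^{1/50}$, $\eta=h^{-5}$ and $R=h^{12}$. Call $t$ \emph{balanced} if $|\nu_t-\ln2|\le\eta$. Choose a maximal matching among the pairs of balanced tests with $\|t\cap t'\|\ge\eta$, and call the unmatched balanced tests \emph{regular}. Thus distinct regular tests have $\|t\cap t'\|<\eta$.

Let $\partial^*x$ be the collection of regular tests of $x$, and put
\[ \xi_x=\ln(2^d\pi_x),\qquad \omega_x=\sum_{t\in\partial x\sm\partial^*x}\Big(\ln\frac1{a_t}+\nu_tr_t\Big). \]
Call $x$ \emph{good} if $\sigma_x\le h$, $|\xi_x|\le h$, $\omega_x\le h^{11}$, and $\nu_t\ge\ell^{-2}$ for all $t\in\partial x$.

\begin{lemma}\label{lem:good}
We have $\sum_{x\text{ good}}\pi_x\ge(1-o(1))N2^{-d}$.
\end{lemma}

\begin{proof}
The function $-\nu\ln(1-e^{-\nu})$ vanishes at $0$ and $\infty$, and has a unique, nondegenerate maximum $(\ln2)^2$ at $\nu=\ln2$. Also $\mu|t|=\nu_t+\mu\le2\nu_t$. Treating $\nu_t<1/100$ and $\nu_t\ge1/100$ separately gives
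\[ \mu|t|\ln(1/a_t)\le(\ln2)^2+5\mu-c\Delta_t,\qquad \Delta_t=\min\{1,(\nu_t-\ln2)^2\}. \]
Since $\sum_x\ln\pi_x=\sum_t|t|\ln a_t$ and $\mu\ell\to0$, it follows from \eqref{eq:nT} that
\begin{equation}\label{eq:avg}
\frac1n\sum_x\xi_x\ge-o(1)+\frac cK\sum_t\Delta_t.
\end{equation}
By \eqref{eq:mean}, the average of $e^{\xi_x+\sigma_x}=2^dw_x$ is $O(\ell^{14})$. By Jensen's inequality, the averages of $\xi_x+\sigma_x$ and of $\max\{\xi_x,0\}\le\ln(1+e^{\xi_x})$ are at most $O(\ln\ell)$. With \eqref{eq:avg} this gives
\[ \sum_x\sigma_x=O(n\ln\ell),\qquad\sum_x|\xi_x|=O(n\ln\ell),\qquad\sum_t\Delta_t=O(K\ln\ell). \]

In particular, $O(K\eta^{-2}\ln\ell)$ tests are unbalanced. For a matched pair $t,t'$ and $x\in t\cap t'$, the term of \eqref{eq:slack} for $\{t,t'\}$ equals
\[ \ln\big(1+r_tr_{t'}(e^{\|t\cap t'\|-\mu}-1)\big)\ge\eta/4. \]
So each matched pair contributes at least $\eta^2/(4\mu)$ to $\sum_x\sigma_x$. Altogether $O(Kh^{10}\ln\ell)$ tests are irregular. Each contributes $O(1/\mu)$ to $\sum_x\omega_x$, so this sum is $O(nh^{10}\ln\ell)$. The tests with $\nu_t<\ell^{-2}$ contain $O(n/\ell)$ items in all.

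By Markov's inequality, the fraction $b$ of items that are not good is $O(h^{-1}\ln\ell)$. By Jensen's inequality, their values $\xi_x$ sum to at most $bn\ln(C\ell^{14}/b)=o(n)$. Hence, by \eqref{eq:avg}, the average of $\xi_x$ over good items is at least $-o(1)$. One more use of Jensen's inequality proves the lemma.
\end{proof}

For $y\ne x$, let $k_x(y)=k_y(x)$ be the number of regular tests containing both items, and let $H_x=\{y\ne x:k_x(y)\ge R\}$. For $t\in\partial^*x$ put
\[ \pi_{x,t}=\prod_{t'\in\partial x,\ t'\ne t}\big(1-e^{-\|t'\sm t\|}\big)\le3\pi_x. \]

\begin{lemma}\label{lem:structure}
Uniformly over good $x$:
\begin{enumerate}
\item[(i)] $|\partial^*x|=(1+o(1))d$;
\item[(ii)] $\mu\sum_{y\ne x}k_x(y)^2\le d$;
\item[(iii)] $\|H_x\|\le e^{-R/3}$;
\item[(iv)] $\sum_{t\in\partial^*x}\pi_{x,t}\ge(2-o(1))d\,\pi_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum_{t\in\partial^*x}\ln(1/a_t)=d\ln2+O(h^{11})$, and each term is $\ln2+o(1)$.

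(ii) For distinct $t,t'\in\partial x$ put $o_{tt'}=\|(t\cap t')\sm x\|$. For $F\subseteq\partial^*x$, let $\zeta(F)$ be the sum of $o_{tt'}$ over unordered pairs in $F$. Suppose that $|F|\le h^2$, so that $\zeta=\zeta(F)\le1/h$. We claim that the term of \eqref{eq:slack} for $F$ is at least $\zeta/4$.

Let $B$ be the set of items other than $x$ lying in two or more tests of $F$, and let $b_t=\|t\cap B\|$. Then $\|B\|\le\zeta$ and $\sum_tb_t\le2\zeta$. The sets $t\sm(B\cup\{x\})$, $t\in F$, are disjoint. They are hit with probabilities $a_t'\le a_t$ satisfying $\ln(a'_t/a_t)=-b_tr_t+O(b_t^2)$. Consider only outcomes with $|S\cap B|\le1$. Since $1/a_t'\ge1+r_t$ and $r_t=1+o(1)$,
\begin{align*}
\pr(S\sm x\text{ hits all of }F)
&\ge e^{-\|B\|}\Big(\prod_{t\in F}a_t'\Big)\Big(1+\mu\sum_{y\in B}\ \prod_{t\in F:\,y\in t}(1+r_t)\Big)\\
&\ge e^{-\|B\|}\Big(\prod_{t\in F}a_t'\Big)\Big(1+\|B\|+\sum_{t\in F}b_tr_t+\frac\zeta2\Big).
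\end{align*}
On taking logarithms, the term for $F$ is at least $\zeta/2-O(\zeta^2)\ge\zeta/4$, as claimed.

Partition $\partial^*x$ at random into blocks with sizes between $h^2/2$ and $h^2$. A given pair shares a block with probability at least $ch^2/d$. So \eqref{eq:slack} and $\sigma_x\le h$ give
\begin{equation}\label{eq:overlap}
\zeta(\partial^*x)=O(d/h).
\end{equation}
Hence $\mu\sum_yk_x(y)^2=\sum_{t\in\partial^*x}\nu_t+2\zeta(\partial^*x)=(\ln2+o(1))d$.

(iii) Let $X=|S\cap H_x|$, and let $A$ be the event that $S\sm x$ hits all of $\partial x$. Conditioning on each $y\in H_x$ being defective and using Harris's inequality, we get $\E[X1_A]\ge p|H_x|\pi_x(3/2)^R$. On the other hand, $X$ is binomial with mean at most $d$, and $w_x\ge e^{-2\ell}$. Splitting at $X=\ell^2$ gives $\E[X1_A]\le2\ell^2w_x$. So $p|H_x|\le2\ell^2e^h(2/3)^R$, which suffices.

(iv) For $t\in\partial^*x$ we have $o_{tt'}\le1$, and so
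\[ \frac{a_t\pi_{x,t}}{\pi_x}=\prod_{t'\ne t}\big(1-r_{t'}(e^{o_{tt'}}-1)\big)\ge1-2\sum_{t'\ne t}r_{t'}o_{tt'}. \]
Sum the subtracted terms over $t\in\partial^*x$. The regular $t'$ contribute $O(d/h)$, by \eqref{eq:overlap}. For irregular $t'$, we have $r_{t'}\le\ell^2$ and
\[ \sum_{t\in\partial^*x}o_{tt'}=\mu\sum_{y\in t'\sm x}k_x(y)\le R\nu_{t'}+2d\|H_x\|. \]
So the irregular $t'$ contribute at most $2R\omega_x+o(1)=o(d)$. Now use (i) and $a_t=1/2+o(1)$.
\end{proof}

\subsection{Forcing one obstruction rarely creates another}

For a regular test $t$ and a set $A$, let $\G_t(A)$ be the set of good $z\in t$ all of whose other tests are hit by $A$. We consider two kinds of \emph{obstruction} in a set $A$:
\begin{itemize}
\item $E_x$, for good $x$: the item $x$ belongs to $A$ and is masked in $A$;
\item $E_t$, for regular $t$: some $x\in A$ belongs to $\G_t(A\sm x)$ but is not its first member.
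\end{itemize}
These are increasing properties, and no set in $\mathcal D$ has any of them. List them in a fixed order, with all the $E_x$ first.

Fix a good $x$. Let $t_0$ be either $\emptyset$ or a member of $\partial^*x$. Let $D$ be the decreasing family of sets having none of the obstructions listed before $E_x$ (if $t_0=\emptyset$) or before $E_{t_0}$ (otherwise).

For each $t\in\partial^*x$ other than $t_0$, choose a \emph{witness} uniformly from $t\sm(t_0\cup\{x\})$, independently of $S$ and of the other witnesses. A witness takes any given value with probability at most $2\mu$. Let $Y$ be the set of witnesses and $U_x$ the union of the tests of $x$. Put
\[ S^-=S\sm U_x,\qquad S^0=S\sm(t_0\cup\{x\}),\qquad S^+=S^0\cup Y\cup\{x\}. \]

\begin{lemma}\label{lem:pair}
Let $z\ne x$ be good and let $y\ne z$, with $z\notin H_x$ and $y\notin H_z$. With probability at least $1-e^{-R/4}$, the set $(S^+\cup\{y\})\sm z$ misses two or more tests of $z$.
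\end{lemma}

\begin{proof}
Let $F$ consist of the regular tests of $z$ containing neither $x$ nor $y$. At most $2R$ tests are excluded, so $|F|=(1+o(1))d$. For $t'\in F$ put $\theta_{t'}=\sum_{t\in\partial^*x}\|(t\cap t')\sm z\|$. Every summand is below $\eta$, so $Y\sm z$ misses $t'$ with probability at least $e^{-3\theta_{t'}}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:structure}(ii),
\[ \sum_{t'\in F}\theta_{t'}\le\mu\sum_{v\ne x,z}k_x(v)k_z(v)\le d. \]

Let $X$ count the tests in $F$ missed by $Y\sm(H_z\cup\{z\})$. Jensen's inequality gives $\E X\ge d/25$. Changing one witness changes $X$ by at most $R$, so McDiarmid's inequality gives $\pr(X<d/50)\le e^{-cd/R^2}$. Also $\pr(Y\cap H_z\ne\emptyset)\le3de^{-R/3}$.

Outside these two events, $Y\sm z$ misses at least $d/50$ tests of $F$. By \eqref{eq:slack}, the independent set $S\sm z$ hits all but at most one of them with probability at most $2de^h(2/3)^{d/50-1}$. The three bounds sum to less than $e^{-R/4}$.
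\end{proof}

\begin{lemma}\label{lem:stable}
There are numbers $\delta_x$, with $\sum_{x\text{ good}}\delta_x\le ne^{-R/5}$, such that for every good $x$ and every choice of $t_0$,
\[ \pr(S^-\in D,\ S^+\notin D)\le\delta_x. \]
\end{lemma}

\begin{proof}
Let $Z=S^+\cap U_x=S^+\sm S^-$. Call a good $z\ne x$ \emph{threatened} if it shares a test with a member of $Z\sm z$, and $S^+\sm z$ misses at most one of its tests. This is an increasing property of $S^+\sm z$.

Suppose that $S^-\in D$, and that an item $x'$ causes an obstruction which puts $S^+$ outside $D$. Then $x'\ne x$. This is clear if $t_0=\emptyset$, and otherwise it holds because $S^+\sm x$ misses $t_0$. There are two cases.

\emph{Case 1: $x'$ shares a test with a member of $Z\sm x'$.} Then $x'$ is a threatened member of $S^+$.

\emph{Case 2: it does not.} Then $x'\in S^-$, and the sets $S^-\sm x'$ and $S^+\sm x'$ hit the same tests of $x'$. Since $S^-\in D$, the item $x'$ is not masked. So the obstruction is some $E_t$, the test $t$ is private to $x'$ in $S^+$, and $x'$ is the first member of $\G_t(S^-\sm x')$. Some earlier $z\in t$ belongs to $\G_t(S^+\sm x')$ but not to $\G_t(S^-\sm x')$. This $z$ lies outside $S^+$, and it is threatened even after $x'$ is deleted from $S$.

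An item $y\ne x$ enters $S^+$ either through $S$ or as a particular witness. A union bound over these possibilities shows that, for any increasing family $I$,
\begin{equation}\label{eq:palm}
\pr(y\in S^+,\ S^+\in I)\le3d\mu\,\pr(S^+\cup\{y\}\in I).
\end{equation}
So Case 1 has probability at most $3d\mu Q$, where $Q=\sum_z\pr(z\text{ is threatened})$.

In Case 2, delete $x'$ from $S$, at the cost of a factor $p/(1-p)$. For each $t$ the resulting configuration determines $x'$, as the first member of $\G_t(S^-)$. So Case 2 has probability at most
\[ 2p\sum_{t\text{ regular}}\pr(t\text{ contains a threatened item})\le4d\mu Q. \]

To bound $Q$, sum over the item $y\in Z\sm z$ that shares a test with $z$. By \eqref{eq:palm}, each $y\in U_x\sm x$ carries weight $3d\mu$, while $y=x$ carries weight $1$. The total weight is $\ell^{O(1)}$, and each $y$ shares a test with at most $\ell^{O(1)}/\mu$ items. We apply Lemma \ref{lem:pair} where its hypotheses hold, and bound the probability by $1$ elsewhere. Since $x\in H_z$ if and only if $z\in H_x$, we obtain
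\[ 7d\mu Q\le\ell^{O(1)}\Big(e^{-R/4}+\|H_x\|+\mu^2\sum_{z\text{ good}}|U_x\cap H_z|\Big)=:\delta_x. \]
Each item lies in at most $\ell^{O(1)}/\mu$ of the sets $U_x$. Summing over $x$ and using Lemma \ref{lem:structure}(iii) completes the proof.
\end{proof}

Put $\pi_{x,\emptyset}=\pi_x$ and $e_x=3e^{\omega_x}\pi_x\delta_x$. By Lemma \ref{lem:stable},
\begin{equation}\label{eq:errors}
p\sum_{x\text{ good}}e_x\le3\lambda e^{h^{11}+h-R/5}\le e^{-R/6}.
\end{equation}

\begin{lemma}\label{lem:step}
Let $A_x$ be the event that $S^0$ hits every test of $x$ other than $t_0$. For every increasing family $I$,
\[ \pr(A_x,\ S^0\in I,\ S^0\cup\{x\}\in D)\ge\pi_{x,t_0}\,\pr(S^0\in I\cap D)-e_x. \]
\end{lemma}

\begin{proof}
Write $\pi_{x,t_0}=\alpha\alpha'$, where $\alpha$ collects the factors from regular tests. Then $\alpha\le3e^{\omega_x}\pi_x$. Let $A'$ be the event that $S^0$ hits every irregular test of $x$. By Lemmas \ref{lem:witness} and \ref{lem:stable}, the left side is at least
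\[ \alpha\,\pr(A',\ S^0\in I,\ S^+\in D)\ge\alpha\,\pr(A',\ S^0\in I,\ S^-\in D)-e_x. \]
The event $A'$ is independent of $S^-$, and $\pr(A')\ge\alpha'$. Apply Harris's inequality conditionally on $S^-$. The last probability is then at least $\alpha'\,\pr(S^0\in I,\ S^-\in D)$, which is at least $\alpha'\,\pr(S^0\in I\cap D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

We go through the obstructions in order. For $E_x$, apply Lemma \ref{lem:step} with $t_0=\emptyset$ and with $I$ the family of all sets. Since $D$ is decreasing,
\begin{equation}\label{eq:hazx}
\pr(S\in D\cap E_x)\ge p\pi_x\,\pr(S\in D)-pe_x.
\end{equation}

For $E_t$, take $t_0=t$, so that $S^0=S\sm t$. Let $x_1<\dots<x_g$ be the good items of $t$. Abbreviate $\pi_j=\pi_{x_j,t}$ and $e_j=e_{x_j}$, and put $\Gamma_t=\sum_j\pi_j$ and $P=\pr(S^0\in D)\ge\pr(S\in D)$. Let $I_j$ be the family of sets $A$ for which $\G_t(A)$ contains some $x_i$ with $i<j$. Define
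\[ u_j=\pr(S^0\in I_j\cap D),\qquad f_j=\pr(A_{x_j},\ S^0\in I_j,\ S^0\cup\{x_j\}\in D). \]
The events $S\cap t=\{x_j\}$ are disjoint, so $\pr(S\in D\cap E_t)\ge pe^{-\nu_t}\sum_jf_j$.

Observe that $\pr(A_{x_j},\ S^0\cup\{x_j\}\in D)\le f_j+u_{j+1}-u_j$. Applying Lemma \ref{lem:step} to $I_j$, and then to the family of all sets, gives
\[ f_j\ge\pi_ju_j-e_j,\qquad f_j\ge\pi_jP-(u_{j+1}-u_j)-e_j. \]
Take the combination of these with weights $b_j=\prod_{i>j}(1-\pi_i)$ and $1-b_j$, and sum over $j$. The terms in $u$ cancel, because $u_1=0$, $b_g=1$ and $b_{j-1}=(1-\pi_j)b_j$. This leaves
\[ \sum_j(f_j+e_j)\ge P\Big(\Gamma_t-1+\prod_j(1-\pi_j)\Big)\ge P\psi(\Gamma_t)-\sum_j\pi_j^2. \]
Therefore
\begin{equation}\label{eq:hazt}
\pr(S\in D\cap E_t)\ge pe^{-\nu_t}\psi(\Gamma_t)\,\pr(S\in D)-p\sum_j(e_j+\pi_j^2).
\end{equation}

Each good item lies in at most $2d$ regular tests, and $\pi_j\le3e^h2^{-d}$. So, by \eqref{eq:errors}, all the error terms in \eqref{eq:hazx} and \eqref{eq:hazt} together are $o(1)$. Iterating the two inequalities gives
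\[ \pr(S\in\mathcal D)\le\exp\Big(-p\sum_{x\text{ good}}\pi_x-p\sum_{t\text{ regular}}e^{-\nu_t}\psi(\Gamma_t)\Big)+o(1). \]

By Lemma \ref{lem:good}, $p\sum_{x\text{ good}}\pi_x\ge(1-o(1))\lambda$. By Lemmas \ref{lem:good} and \ref{lem:structure}(iv),
\[ \sum_{t\text{ regular}}\Gamma_t\ge(2-o(1))dN2^{-d}=(1-o(1))T\gamma. \]
There are at most $T$ regular tests, and each has $e^{-\nu_t}=1/2+o(1)$. Jensen's inequality and Lemma \ref{lem:psi} now give
\[ p\sum_{t\text{ regular}}e^{-\nu_t}\psi(\Gamma_t)\ge(1-o(1))\frac{KT}{2N}\psi(\gamma). \]
Thus $\pr(S\in\mathcal D)\le e^{-\Lambda}+o(1)$, which proves Theorem \ref{thm:upper}. \qed

\section{Proofs: lower bounds for the algorithms}\label{ap:lower}

In Theorem \ref{thm:lower} we may assume that $\Lambda=O(1)$, so that $2^{-d}=O(1/K)$. Capping the budget and setting aside the seed tests change $e^{-\Lambda}$ by $o(1)$. We therefore let $T$ denote the budget for the rounds. In all three cases $d=\Theta(\ln N)$.

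\subsection{Two lemmas on the designs}

Put $q=2^{-L/d}=1/2+O(1/d)$. The function $\ln q\,\ln(1-q)$ is stationary at $q=1/2$, so
\begin{equation}\label{eq:q}
(1-q)^L=\exp\Big(-\frac d{\ln2}\ln q\,\ln(1-q)\Big)=(1+o(1))2^{-d}.
\end{equation}

\begin{lemma}\label{lem:design}
Fix a defective set $S$ of size $K+O(K^{2/3})$. With probability $1-N^{-\omega(1)}$, the choices made by its members are \emph{typical}, meaning that:
\begin{itemize}
\item each compartment has $(1+o(1/d))K/J$ defectives;
\item for every arc and every $r\le s$, the defectives in its first $r$ compartments miss $m(q^{r/s}+o(1/d))$ of its tests.
\end{itemize}
Moreover:
\begin{enumerate}
\item[(i)] For $x\in S$, uniformly in $k$, $\pr(c_x=k)=(1+o(1))\binom Lkq^k(1-q)^{L-k}$. This is $O(\binom Lk2^{-d})$, and it is $(1+o(1))d^k2^{-d}$ for $k=0,1$.
\item[(ii)] Given typical choices, the nondefectives behave independently. Each is an intruder lying in $k\ge0$ specified tests with probability at most $2^{1-d}(3/m)^k$. For one specified positive test, the probability is $(1+o(1))\gamma/N$.
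\end{enumerate}
\end{lemma}

\begin{proof}
In both designs $K/J\ge(\ln N)^4$. By the Chernoff and McDiarmid inequalities, each count has relative error $O((K/J)^{-1/3})=o(1/d)$, except with probability $\exp(-c(K/J)^{1/3})=N^{-\omega(1)}$.

Given typical compartment sizes, the tests of $x$ are private independently, each with probability $q+o(1/d)$. With \eqref{eq:q} this gives (i).

Given its compartment, a nondefective joins positive tests independently, each with probability $1-q+o(1/d)$. It joins a specified test of its arc with probability $1/m$, and it belongs to a specified arc with probability $s/J$. Since $s/(Jm)\sim(\ln2)/K$, part (ii) follows from \eqref{eq:q}.
\end{proof}

The next lemma lets us work with first moments only.

\begin{lemma}\label{lem:hj}
For each design and each item $x$, let $F_x$ be an increasing property of $S$ that implies $x\in S$. Suppose that $\sum_x\pr(F_x)\le M+o(1)$, with $M=O(1)$, when the design is random and items are defective independently with probability $p=(K+K^{2/3})/N$. Then, for a uniform $K$-set, no $F_x$ occurs with probability at least $e^{-M}-o(1)$.
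\end{lemma}

\begin{proof}
Take independent defectives, and let $f_x\le p$ be the probability of $F_x$ given the design. By Harris's inequality, no $F_x$ occurs with conditional probability at least
\[ \prod_x(1-f_x)\ge\exp\Big(-\frac1{1-p}\sum_xf_x\Big). \]
Average over designs using Jensen's inequality. Whp there are at least $K$ defectives, and passing to a uniform $K$-subset creates no $F_x$.
\end{proof}

With independent defectives, $|S|=K+O(K^{2/3})$ except with probability $N^{-\omega(1)}$. So Lemma \ref{lem:design} may be used to estimate $\sum_x\pr(F_x)$.

\subsection{\DD}

Let $F_x$ be the event that $x\in S$ and every test of $x$ contains another possible defective. It is increasing, and \DD\ succeeds exactly when no $F_x$ occurs.

By Lemma \ref{lem:design}(ii), the number $G$ of intruders is at most $G_0=CN/K+(\ln N)^2$, except with probability $N^{-\omega(1)}$. The hypothesis gives $g:=3G_0/m=o(1/d)$. Condition on typical choices and on $G\le G_0$. In each round the intruders are uniform on the positive tests, independently across rounds. So all private tests of $x$ contain intruders with probability at most $g^{c_x}$. By Lemma \ref{lem:design}(i),
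\[ \sum_x\pr(F_x)\le(1+o(1))K(1-q+qg)^L+o(1)=\lambda+o(1)\le\Lambda+o(1). \]
Lemma \ref{lem:hj} proves Theorem \ref{thm:lower}(a). \qed

\subsection{\WAVE}

Let $F_x$ be the event that $x\in S$, that $c_x\le1$, and that any private test of $x$ contains a possible defective $z<x$. It is increasing. By Lemmas \ref{lem:design} and \ref{lem:psi},
\[ \sum_x\pr(F_x)\le(1+o(1))\,\lambda\Big(1+d\int_0^1(1-e^{-\gamma v})\,dv\Big)+o(1)=\Lambda+o(1). \]
By Lemma \ref{lem:hj}, it remains to show that whp either some $F_x$ occurs or \WAVE\ succeeds.

\paragraph{Expansion.} Fix $\kappa,\alpha>0$. Whp the following holds:
\begin{quote}
$(*)$ In every nonempty set $U$ of at most $10K^{1-\kappa}$ items, fewer than a quarter of the members share $\alpha L$ or more of their tests with other members of $U$.
\end{quote}
To see this, expose the $uL$ test choices of a set of size $u$ one at a time. Each repeats an earlier choice with probability at most $u/m\le K^{-\kappa/2}$. A violation needs at least $u\alpha L/8$ repeats. So the failure probability is at most $\sum_{u\ge1}(N2^LK^{-\kappa\alpha L/16})^u=o(1)$.

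\paragraph{Step 1.} Whp the first $s$ compartments contain fewer than $K'$ defectives. A nondefective there then avoids all negative seed tests with probability at most $(1-1/(eK'))^{2eK'\ln N}\le N^{-2}$. So whp Step 1 makes no error.

\paragraph{Step 2.} Define $X_r^*(x)$ like $X_r(x)$, with $S$ in place of $\Sh$. Call a defective \emph{exceptional} if $X_r^*(x)<(v_r-\rho)L/s$ for some $r$. Call an intruder \emph{exceptional} if $X_r^*(x)\ge(v_r-3\rho)L/s$ for all $r$. Each class has $L/s+O(1)$ rounds. By the Chernoff bound, a defective is exceptional with probability at most $e^{-cL}$.

Now take a nondefective $x$, given typical choices. In a round of class $r$, its test is hit by defectives of the $r$ preceding compartments with probability $1-v_r+o(1)$. It is positive without being so hit with probability $v_r-1/2+o(1)$. With $\theta_r=v_r/(v_r-1/2)$, it follows that
\[ \E\Big[1\{x\text{ is an intruder}\}\prod_r\theta_r^{X_r^*(x)}\Big]=e^{o(L)}. \]
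So $x$ is an exceptional intruder with probability at most
\[ \exp\Big(-\frac Ls\sum_r(v_r-3\rho)\ln\theta_r+o(L)\Big). \]
By Fatou's lemma,
\[ \liminf_{s\to\infty}\frac1s\sum_rv_r\ln\theta_r\ge\int_0^12^{-u}\ln\frac1{1-2^{u-1}}\,du=\frac1{2\ln2}\int_{1/2}^1\frac{-\ln(1-v)}{v^2}\,dv=1. \]
Choose $s$ large and then $\rho$ small, so that the probability is at most $e^{-(1-\delta/3)L}$. We have $e^{-L}=O(K^{-1/\ln2})$ and $N\le K^{1+1/\ln2-\delta}$. Hence, for some $\kappa>0$, whp at most $K^{1-\kappa}$ items are exceptional.

A misclassified item that is not exceptional has $|X_r-X_r^*|>\rho L/s$ for some $r$. It therefore shares at least $\rho L/s$ tests with misclassified items of earlier compartments. If Step 2 made $2\lceil K^{1-\kappa}\rceil$ errors, the first that many would violate $(*)$. So it makes at most $4K^{1-\kappa}$ errors.

\paragraph{Step 3.} Let $W=\{x\in S:c_x<4\tau L\}$. Since $\sum_{k<4\tau L}\binom Lk\le2^{0.006L}$, Lemma \ref{lem:design}(i) gives $|W|\le K^{0.01}$ whp. Given typical choices with this property, the expected number of intruders lying in two tests hit by $W$ is
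\[ O\big(N2^{-d}(K^{0.01}L/m)^2\big)=o(1). \]
So whp there is no such intruder.

Let $E$ and $E'$ be the sets of misclassified items outside $W$ before and after one iteration. A defective in $E'$ has more than $2\tau L$ private tests containing wrongly accepted items, all of which lie in $E$. An intruder in $E'$ has at least $2\tau L$ tests containing wrongly rejected defectives, and $W$ hits at most one of these tests. So every member of $E'$ shares at least $\tau L$ tests with members of $E$ other than itself.

Thus $E'$ is empty if $E$ is. Otherwise $|E'|<|E|/2$, since $E$ together with $\lceil|E|/2\rceil$ members of $E'$ would violate $(*)$. Step 3 therefore ends with $S\sm W\subseteq\Sh\subseteq S$.

\paragraph{Step 4.} Every positive test missed by $\Sh$ is now hit by $W$. So the first part of Step 4 adds no intruder, and it adds every missing defective with $c_x\ge2$. Suppose that no $F_x$ occurs. A defective that is still missing has one private test, and lies in no other test missed by $\Sh$. It is the first possible defective in that private test. So the second part of Step 4 yields $\Sh=S$. This proves Theorem \ref{thm:lower}(b). \qed

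\subsection{\SSS}

Let $F_x$ be the increasing event that $x\in S$ and $c_x\le1$. By Lemma \ref{lem:design}(i), $\sum_x\pr(F_x)=(1+o(1))\lambda(1+d)+o(1)$. Also
\[ \lambda(1+d)\le\Lambda+\frac{KT}{2N}=\Lambda+o(1). \]
By Lemma \ref{lem:hj}, every defective has $c_x\ge2$ with probability at least $e^{-\Lambda}-o(1)$.

A \emph{rival} is a satisfying set $(S\sm A)\cup B$, where $A\subseteq S$, $B\cap S=\emptyset$ and $|A|=|B|=j\ge1$. If no defective is masked, any satisfying set other than $S$ of size at most $K$ can be padded with defectives to a rival. So it suffices to exclude rivals when every $c_x\ge2$.

Let $n_k$ count the defectives with $c_x=k$. For $U\subseteq S$, let $M_b(U)$ count the tests of round $b$ missed by $U$. Whp the choices of the defectives are typical and satisfy, for all $k$ and $U$,
\begin{equation}\label{eq:typ}
n_k\le d^2K\binom Lk2^{-d},\qquad\sum_b\big|M_b(U)-mq^{|U|/K}\big|\le Td^{-1/3}.
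\end{equation}
The first bound follows from Markov's inequality. In the second, the sum has mean $O(L\sqrt K)$, so McDiarmid's inequality gives failure probability $\exp(-cKd^{1/3})=o(2^{-K})$ for each $U$. Condition on such choices, with every $c_x\ge2$. We bound the expected number of rivals in three ranges of $j$.

\paragraph{Small $j$.} Each private test of a member of $A$ must contain a member of $B$. Summing over the ways to assign these tests to $B$ and using Lemma \ref{lem:design}(ii), we bound the expectation by
\[ \frac{(N2^{1-d})^j}{j!}\cdot\frac1{j!}\Big(\sum_{k\ge2}n_k(3j/m)^k\Big)^j\le\Big(Cd^4\,\frac NK4^{-d}\,(1+3j/m)^L\Big)^j. \]
Here we used $\sum_{k\ge2}\binom Lku^k\le(Lu)^2(1+u)^L$. Since $T\ge K\log_2(N/K)$, we have $(N/K)4^{-d}\le(N/K)^{1-2\ln2}\le N^{-0.19}$. So for a small constant $\alpha_0>0$, the sum over $j\le\alpha_0K$ is $o(1)$.

\paragraph{Intermediate $j$.} Among the tests of round $b$ missed by $S\sm A$, those also missed by $B$ form a uniformly random subset, given its size. For a rival this subset must be the set of negative tests. So a given pair $(A,B)$ yields a rival with probability at most
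\begin{equation}\label{eq:rival}
\prod_b\binom{M_b(S\sm A)}{M_b(S)}^{-1}.
\end{equation}
Let $\alpha=j/K\in[\alpha_0,0.98]$, and let $h_2$ be the binary entropy. By \eqref{eq:typ}, the product is at most $2^{-T(f(\alpha)-o(1))}$, where $f(\alpha)=2^{\alpha-1}h_2(2^{-\alpha})$. The number of pairs is at most $2^K\binom Nj\le2^{\alpha T+O(K)}$.

With $u=1-2^{-\alpha}\in(0,1/2)$, the inequality $f(\alpha)>\alpha$ reads $-u\ln u+(1-u)\ln(1-u)>0$. This holds because the left side is strictly concave on $(0,1/2)$ and vanishes at both ends. By compactness, this range contributes at most $e^{-cT}$.

\paragraph{Large $j$.} Let $i=K-j\le0.02K$. Then $M_b(S\sm A)\ge m-i$ and $M_b(S)=m(1/2+O(1/d))$. Therefore
\[ \binom{M_b(S\sm A)}{M_b(S)}\ge\binom m{M_b(S)}\Big(\frac{m-M_b(S)-i}m\Big)^i\ge\frac{2^{m(1-O(d^{-2}))-1.1i}}{m+1}. \]
So \eqref{eq:rival} is at most $2^{-T+1.1Li+o(K)}$. Write $T=\log_2\binom NK+T_1$, where $T_1\ge\delta K$. Then
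\[ 1.1L\le0.77\log_2(N/K)+0.77\,T_1/K+O(1). \]
There are at most $\binom Ki\binom NK(K/(N-K))^i$ pairs $(A,B)$. This range therefore contributes at most
\[ 2^{-T_1/2+o(K)}\sum_i\binom Ki\big(C(K/N)^{0.23}\big)^i=2^{-T_1/2+o(K)}=o(1). \]
This proves Theorem \ref{thm:lower}(c). \qed

\subsection{Proof of Corollary \ref{cor:main}}

At $T=T_a$ we have $a/(1+d)\le\lambda\le a$, and so $d\sim\log_2K$. Fix $\delta>0$. Since $\psi(u)/u$ is increasing, raising $T$ from $T_a$ by $\delta K$ or more divides $\Lambda$ by at least $2^{\delta\ln2}-o(1)$. Lowering $T$ by $\delta K$ multiplies $\Lambda$ by at least the same factor. Theorem \ref{thm:upper} and the information bound give the lower estimate for $T^*$. Theorem \ref{thm:lower}(b) and (c) give the upper estimate.

It remains to evaluate $T_a=K(\ln K-\ln\lambda)/(\ln2)^2$, using $\gamma=(2\ln2)\lambda N/K^2$.
\begin{itemize}
\item If $\beta<1/2$, then $d\gamma\to0$, so $a\sim\lambda$.
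\item If $\beta=1/2$, then $\gamma\sim(2\ln2)\lambda$. This forces $\lambda\to0$, so $a\sim\lambda d\gamma/2\sim\lambda^2\ln K$.
\item If $\beta>1/2$, then $\gamma\to\infty$, so $a\sim\lambda\log_2K$.
\end{itemize}
Finally, $\log_2\binom NK=K\log_2(N/K)+O(K)$. So for large $N$ the maximum is $T_a$ exactly when $1-\beta\ge\beta\ln2$, that is, when $\beta\le\beta^*$. For $\beta<\beta^*$, Theorem \ref{thm:lower}(b) applies. \qed

\section{Proofs: background probability facts}\label{ap:facts}

We use the Chernoff bounds and the following standard results; see \cite{blm}. Let $S$ contain each element of a finite set independently with probability $p$.
\begin{itemize}
\item \emph{Harris's inequality.} If $A$ and $B$ are both increasing or both decreasing, then $\pr(A\cap B)\ge\pr(A)\pr(B)$.
\item \emph{The Efron--Stein inequality.} For any $f$, $\operatorname{Var}f(S)\le\E\sum_{y\in S}(f(S)-f(S\sm y))^2$.
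\item \emph{McDiarmid's inequality.} If $X$ is a function of $k$ independent variables, each of which can change it by at most $b$, then $\pr(|X-\E X|\ge u)\le2\exp(-2u^2/(kb^2))$.
\end{itemize}

The next lemma extends the product bound given by Harris's inequality to allow a decreasing side condition.

\begin{lemma}\label{lem:witness}
Let $B_1,\dots,B_k$ be nonempty subsets of the ground set. Let $y_i$ be uniform on $B_i$, with $S,y_1,\dots,y_k$ independent. If $I$ is increasing and $D$ is decreasing, then
\[ \pr(S\text{ hits every }B_i,\ S\in I\cap D)\ge\pr\big(S\in I,\ S\cup\{y_1,\dots,y_k\}\in D\big)\prod_i\pr(S\text{ hits }B_i). \]
\end{lemma}

\begin{proof}
First let $k=1$. Generate $S\cap B_1$ as $\{z_1,\dots,z_M\}$, where $z_1,z_2,\ldots$ are independent and uniform on $B_1$, and $M$ is Poisson with mean $-|B_1|\ln(1-p)$. Let $M'$ have the law of $M$ conditioned on $M\ge1$.

Clearly $M'$ stochastically dominates $M$. It is dominated by $M+1$, because $\pr(M'=j)/\pr(M+1=j)$ is proportional to $1/j$. The quantile coupling therefore gives $M\le M'\le M+1$.

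Put $y_1=z_{M+1}$, which is uniform and independent of $S$. The set $S'=(S\sm B_1)\cup\{z_1,\dots,z_{M'}\}$ has the law of $S$ conditioned to hit $B_1$, and $S\subseteq S'\subseteq S\cup\{y_1\}$. So $S\in I$ and $S\cup\{y_1\}\in D$ together imply $S'\in I\cap D$. This proves the case $k=1$.

For general $k$, apply this case with the requirement of hitting $B_2,\dots,B_k$ included in $I$. Then condition on $y_1$ and use induction with the decreasing family $\{A:A\cup\{y_1\}\in D\}$.
\end{proof}

\begin{lemma}\label{lem:psi}
On $[0,\infty)$ the function $\psi$ is convex and increasing, with $\psi(0)=0$. The ratio $\psi(u)/u=\int_0^1(1-e^{-uv})\,dv$ increases from $0$ to $1$. Also $\psi(\theta u)\ge\theta^2\psi(u)$ for $0\le\theta\le1$.
\end{lemma}

\begin{proof}
The first two statements follow by differentiation and integration. The third holds because $\psi(u)/u^2=\int_0^1(1-v)e^{-uv}\,dv$ is decreasing.
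\end{proof}

\end{document}
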